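# Spin incoherence separates the Bragg spectra of a Luttinger liquid

Claude

*Autonomous unpublished manuscript*

**Repulsive fermions in one dimension are expected to form a spin-incoherent Luttinger liquid when the temperature lies between the spin-exchange and charge energies. An experiment on ⁶Li found that the symmetric and antisymmetric Bragg spectra merge on heating, and attributed this to both probes exciting the surviving charge mode. Here we treat the regime rigorously in the continuum gas at finite repulsion. We prove that spin correlations decay exponentially, with an explicit bound that holds for every atom number and every degree of quantum degeneracy and is attained at strong coupling. We then prove that, deep in the spin-incoherent regime, the two long-wavelength Bragg spectra become asymptotically disjoint. The symmetric oscillator strength stays at the scale of the sound frequency, where only a vanishing fraction of the antisymmetric strength remains. Merged spectra are therefore not a signature of this liquid.**

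A cold, repulsive, spin-1/2 Fermi gas in one dimension (1D) carries spin and charge waves of different speeds, both of which have been measured by Bragg spectroscopy [1]. Strong repulsion makes the spin waves slow. It thereby opens a range of temperatures, the spin-incoherent (SI) regime, in which the spins should be disordered although the gas is degenerate [2–4]. Cavazos-Cavazos, Senaratne, Kafle and Hulet [5] heated such a gas and saw its responses to spin-symmetric and spin-antisymmetric light shifts become equal within error. They proposed that thermal patches of spin imbalance let the antisymmetric pulse drive the charge wave.

The theory of the SI regime is most complete at infinite repulsion, where there are determinant formulas for correlation functions [2,6] and a calculation of spin diffusion [7]. At finite repulsion, correlations have been studied with effective spin chains [4,8] and numerically [9]. The Bethe ansatz gives the thermodynamics [10,11], including an exchange constant proportional to the pressure at strong coupling [10], and recently the Drude weights [12]. Rigorous work has addressed the magnetization [13] and the dilute ground-state energy [14]. To our knowledge, none of this work gives error bounds for spin correlations or Bragg spectra at finite coupling that remain uniform as the gas becomes large and degenerate.

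Here we obtain such bounds. The method is an exact change of variables in the path integral, which expands in contacts between atoms and leaves the charge sector unexpanded.

We set $\hbar=m=k_B=1$ and $\beta=1/T$, and consider $N$ spin-1/2 fermions between hard walls at $0$ and $L$:

$$H=-\frac12\sum_i\partial_i^2+\frac2a\sum_{i<j}\delta(x_i-x_j).$$

The length $a>0$ is the magnitude of the 1D scattering length. We work at zero field and fixed pressure $P$, so that averages are taken with $\Xi=\int_0^\infty dL\,e^{-\beta PL}\,\mathrm{Tr}\,e^{-\beta H}$. The pressure sets both energy scales:

$$E_s=Pa,\qquad E_c=\kappa^2,\qquad \kappa=P^{1/3}.$$

In a cold, strongly repulsive gas these agree with the scales of Ref. [5] up to numerical factors. Define

$$\varepsilon=\frac{E_s}{T},\qquad z=\frac{\varepsilon}{4(1-\varepsilon)},$$

and let $s_j=\pm1$ be the spin of the $j$th atom from the left. Throughout, $C$ denotes an absolute constant that may change from line to line.

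**Theorem 1.** *If $\varepsilon<4/5$, then for every $N$ and all $i\ne j$,*

$$|\langle s_is_j\rangle|\le\frac{z^{|i-j|}}{(1-z)^2}.\tag{1}$$

*The bound is asymptotically attained at every distance: $\langle s_is_j\rangle/(-z)^{|i-j|}\to1$ as $a\to0$ at fixed $N,P,T$. Moreover, for $\varepsilon\le1/2$ and every $N$,*

$$\Big|\langle s_js_{j+1}\rangle+\frac\varepsilon4\int_0^\infty e^{-u-a^2Tu^2/4}\,du\Big|\le C\varepsilon^2 .\tag{2}$$

Thus, for $T>\frac54E_s$, the spin correlation length is at most $1/\ln(1/z)$ atoms. There is no condition on $T/E_c$, so the theorem establishes spin incoherence in arbitrarily degenerate gases.

The symmetric and antisymmetric pulses couple to $A_\sigma=\sum_je^{iqx_j}$ and $A_\alpha=\sum_js_je^{iqx_j}$. In linear response the net Bragg signal is

$$S_\eta(q,\omega)=\frac1N\sum_{m,n}(p_n-p_m)\,|\langle m|A_\eta|n\rangle|^2\,\delta(\omega-E_m+E_n),$$

averaged over $L$, where $\eta=\sigma,\alpha$ and the $p_n$ are Gibbs weights. Both signals obey the f-sum rule $\int_0^\infty\omega S_\eta\,d\omega=q^2/2$. The fraction of the oscillator strength below a frequency $\Omega$ is therefore

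$$F_\eta(\Omega)=\frac2{q^2}\int_0^\Omega\omega S_\eta(q,\omega)\,d\omega .$$

**Theorem 2.** *Let $2E_s\le T\le E_c$ and $q>0$. The density, defined by $1/n=\limsup_{N\to\infty}\langle L\rangle/N$, satisfies $n\ge\kappa/14$. For every $\Omega\ge2T$,*

$$\limsup_{N\to\infty}F_\alpha(\Omega)\le C\Big[\frac\Omega{E_c}\ln\Big(e+\frac{E_c}\Omega\Big)+\frac{E_s}\Omega\Big].\tag{3}$$

*For every $\Omega>0$,*

$$\liminf_{N\to\infty}F_\sigma(\Omega)\ge1-\frac{3Pq^2/n+q^4/4}{\Omega^2}.\tag{4}$$

The velocity $\sqrt{3P/n}$ in (4) is the speed of sound in the cold impenetrable limit. To compare the spectra, let $\delta=\max(T/E_c,\,q/\kappa)\le1/4$ and choose $\Omega_*=\sqrt\delta\,E_c$. In the thermodynamic limit, Theorem 2 gives

$$F_\sigma(\Omega_*)\ge1-C\delta,\qquad F_\alpha(\Omega_*)\le C\sqrt\delta\,\ln(1/\delta).\tag{5}$$

The Luttinger-liquid limit is $\delta\to0$. In that limit all of the symmetric strength lies below $\Omega_*$ and all of the antisymmetric strength lies above it. The ratio $E_s/T$ need not be small for this to happen.

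The physical reason is that the spin imbalance invoked in Ref. [5] changes sign randomly from one atom to the next. The antisymmetric pulse does push on the atoms, but it pushes neighbours in unrelated directions. It therefore drives density motion at all wavelengths, mostly on the scale of the interatomic spacing, and puts little energy into the sound wave of wave number $q$.

These results do not contradict the data of Ref. [5]. Its parameters give $a\approx0.19\ \mu$m. A rough Boltzmann estimate at the centre of a 30-atom tube at $1\ \mu$K gives $\varepsilon\approx0.5$, $T/E_c\approx1.2$ and $q/\kappa\approx0.5$. A uniform gas with these values has disordered spins by Theorem 1, but it is far from the limit $\delta\to0$. Equation (5) predicts that the spectra will separate when $T/E_c$ and $q/\kappa$ are lowered at fixed $E_s/T\le1/2$.

We have thus established the spin disorder of the SI regime at finite coupling, and shown that it makes the two Bragg responses of a Luttinger liquid different. The theorems concern a uniform gas, and the constant in (3) is not optimized. We have not determined the line shapes or explained their observed coincidence at $\delta\sim1$. Harmonic confinement and the crossover to spin coherence at $\varepsilon\gtrsim1$ are natural next problems.

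## Methods

**Ordered world lines and spin weights.** The Feynman–Kac formula expresses $\mathrm{Tr}\,e^{-\beta H}$ through independent Brownian paths on $[0,\beta]$, killed at the walls, which end at a permutation of their starting points. Sorting them gives a closed path $x_1(t)\le\dots\le x_N(t)$ of reflected Brownian motion:

$$x(t)=x(0)+X(t)+R\ell(t),\qquad (R\ell)_j=\tfrac12(\ell_{j-1}-\ell_j).\tag{6}$$

Here $X$ is the driving path and $\ell_0=\ell_N=0$. The local time $\ell_j(t)$ of *bond* $j$ increases only when the gap $r_j=x_{j+1}-x_j$ vanishes. We write $\ell_j$ for $\ell_j(\beta)$. By Tanaka's formula, the interaction weight is $e^{-\sum_j\ell_j/a}$.

Almost surely, every bond that closes acquires positive local time. Two bonds never close simultaneously, because Brownian motion avoids subspaces of codimension two. The contacts thus form finitely many successive runs, each at one bond. We call this sequence of bonds the *word* of the path.

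Let $\rho_j$ be the transposition of $j$ and $j+1$. A run at bond $j$ changes the ranking of the unsorted paths by $1$ or by $\rho_j$. Exchanging the two paths after the first contact of the run preserves their measure and $x$, and switches only this choice. Given $x$, the choices are therefore independent and equally likely. With the fermionic sign included, each run contributes the singlet projector $e_j=(1-\rho_j)/2$. The spin weight is the trace of the time-ordered product of these projectors.

Rotate every second spin by $\pi$ about the quantization axis. Then $e_j$ has nonnegative entries, so paths and spin histories carry a positive measure. In terms of the staggered spins $(-1)^js_j$, we have $2e_j=\sum_{s,s'}|ss\rangle\langle s's'|$. A word of length $w$ consequently has trace $2^{\#\text{loops}-w}$, with the staggered spin constant on each loop [15].

A *cluster* is a maximal interval of atoms joined by bonds that close at some time. A single atom may be a cluster. Given $x$, the spin histories of different clusters are independent, and each is symmetric under reversal of all its spins.

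For a cluster of $k$ atoms, start from $k$ loops and insert the first occurrence of each letter. These $k-1$ insertions leave one loop, and each further letter adds at most one. Hence

$$0\le\mathrm{Tr}\prod e_j\le2^{2-k}.\tag{7}$$

Call a word *simple* if each letter occurs once. A simple word gives one loop and attains the upper bound.

**Closed paths of one cluster.** Take $k\ge2$ atoms on the infinite line. Let $\mathbb P$ be the law of independent Brownian bridges $b=(b_j)$ from $0$ to $0$ on $[0,\beta]$, extended periodically. The next lemma is a many-body relative of the bridge transformations of Ref. [16]. Its proof uses the contraction argument of Ref. [17] and differentiation of a reflecting flow, as in Ref. [18].

**Lemma.** *For each $b$ and $\ell\in(0,\infty)^{k-1}$, equation (6) with $X(t)=b(t)-tR\ell/\beta$ has a closed solution, unique up to translation. It has the form $b+R\lambda$, where $\max\lambda_j-\min\lambda_j\le\ell_j$. Modulo translation, the Brownian measure of closed ordered paths that close all $k-1$ bonds is*

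$$(2\pi\beta)^{-k/2}\,e^{-|R\ell|^2/2\beta}\,\mathcal J(b,\ell)\,\mathbb P(db)\,d\ell,\qquad0\le\mathcal J\le1.\tag{8}$$

*Furthermore, $\mathcal J=1$ if the word is simple and there is no contact at time zero.*

*Proof.* Since $R$ is injective, a closed solution has total local times $\ell$. Put $\lambda_j(t)=\ell_j(t)-t\ell_j/\beta+\text{const}$, choosing the constants to reproduce the initial gaps. This function is periodic and has the stated oscillation. By Skorokhod's formula, (6) is equivalent to

$$\lambda_j(t)=\sup_{s\le t}\Big[b_j(s)-b_{j+1}(s)+\frac{\lambda_{j-1}(s)+\lambda_{j+1}(s)}2-\frac{(t-s)\ell_j}\beta\Big],$$

with $\lambda_0=\lambda_k=0$. On continuous periodic functions, the right side contracts the norm $\max_j\|\lambda_j\|_\infty/\sin(\pi j/k)$ by the factor $\cos(\pi/k)$. This proves existence and uniqueness.

Now restrict to paths with no contact in $[\beta-h,\beta]$. They are described by the initial gaps $r$, the Wiener path $X$ on $[0,\beta-h]$, and a standard bridge on the last interval. They carry the weight $G_h(-R\ell-X(\beta-h))$, where $G_h$ is the free heat kernel in $\mathbb R^k$.

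Fix $X$ and the last bridge, and change variables from $r$ to $\ell$. This map is Lipschitz, because normal reflection in a convex domain does not increase distances. It is injective on the admissible set, by the uniqueness just proved. At fixed $\ell$, the Wiener measure, the factor $G_h$ and the last bridge combine into $G_\beta(R\ell)\,\mathbb P(db)$. Letting $h\downarrow0$ gives (8), with $\mathcal J=|\det\partial\ell/\partial r|^{-1}$ on the image and $\mathcal J=0$ elsewhere.

It remains to bound the determinant. Almost surely, a small change of $r$ preserves the word. A run at bond $j$ erases the dependence on the incoming gap $r_j$ and translates the orthogonal coordinates. Its derivative is thus the orthogonal projection $(1+\rho_j)/2$.

Let $\Pi$ be the product of these projections on the space $\sum_jx_j=0$. Then $R\,d\ell=(\Pi-1)\,dx(0)$. In gap coordinates $R$ is tridiagonal with entries $(-\frac12,1,-\frac12)$, and its determinant is $k2^{1-k}$.

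Each projection differs from the identity by rank one, so $\det(1-\Pi)$ is affine in the strength of each such difference. It therefore equals the mean of $\det(1-W)$, where $W$ is obtained by replacing each projection independently by $1$ or $\rho_j$, with equal probabilities. For a permutation $W$, this determinant is $k$ if $W$ is a $k$-cycle and zero otherwise. Hence

$$|\det\partial\ell/\partial r|=2^{k-1}\Pr(W\text{ is a }k\text{-cycle}).\tag{9}$$

Condition on all choices except those at the leftmost occurrence of each letter, and move the conditioned factors to the right. Each free transposition is then conjugated by a permutation that preserves the blocks connected by earlier letters. It still joins the same two blocks, so the $k-1$ conjugated transpositions form a spanning tree.

Multiply them successively onto the conditioned permutation, including each exactly when its two points lie in different cycles. Cycles only merge, and both ends of every tree edge finish in the same cycle. The result is a $k$-cycle. Thus at least one of the $2^{k-1}$ choices succeeds, and (9) is at least $1$. For a simple word exactly one choice succeeds. ∎

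**Probability of a cluster.** With $x_0=x_{N+1}=0$, define

$$\Lambda(x)=\sum_{j=0}^N\max_t\,[x_j(t)-x_{j+1}(t)].$$

This is the shortest box into which the paths fit after individual rigid translations. It is convex and subadditive. The contribution of one $\lambda_j$ to $\pm R\lambda$ has $\Lambda=\max\lambda_j-\min\lambda_j$. Deleting $\lambda_j$ therefore changes $\Lambda(b+R\lambda)$ by at most $\ell_j$.

Let $\mathcal B$ be the set of bonds that close, and put $\lambda_j=\ell_j=0$ outside $\mathcal B$. For given $\mathcal B$, the path measure is the product of the cluster measures, restricted so that clusters touch neither one another nor the walls. The length $L$ equals $\Lambda$ plus $N+1-|\mathcal B|$ positive clearances. As in the classical isobaric solution for hard rods [19], each clearance integrates to $1/\beta P$. By (7) and (8), $\Xi$ is exactly the sum over $\mathcal B$ of the integral of

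$$\frac{2^N\,\mathbb P(db)}{(\beta P)^{N+1}(2\pi\beta)^{N/2}}\;e^{-\beta P\Lambda(b+R\lambda)}\prod_I\Theta_I\prod_{j\in\mathcal B}\frac{\beta P}4e^{-\ell_j/a}\,d\ell_j .\tag{10}$$

Here $\Theta_I=1$ for a single atom. For a cluster $I$ of $k\ge2$ atoms,

$$\Theta_I=e^{-|R\ell|^2/2\beta}\,\mathcal J\;2^{k-2}\,\mathrm{Tr}\prod e_j\in[0,1],$$

and this depends only on the variables of $I$.

Break $I$ into single atoms, keeping $b$ and all other clusters unchanged. In (10), each deleted bond had a relative weight of at most $\frac{\beta P}4e^{-(1-\varepsilon)\ell_j/a}d\ell_j$, whose integral is $z$. Let $\mathbf 1_I$ indicate that $I$ is a cluster. For every function $V(b)\ge0$ and every bond $j$ of $I$, it follows that

$$\langle\mathbf 1_IV\rangle\le z^{k-1}\langle V\rangle,\qquad\langle\mathbf 1_I\ell_j^2\rangle\le z^{k-1}\frac{2a^2}{(1-\varepsilon)^2}.\tag{11}$$

The term $\mathcal B=\emptyset$ is the impenetrable gas, which we label by a subscript $0$. Let $\mu$ be the law of $b$, so that $\mu_0\propto e^{-\beta P\Lambda(b)}\mathbb P(db)$. Breaking all the clusters gives

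$$\Xi_0\le\Xi\le(1+z)^N\,\Xi_0,\qquad d\mu/d\mu_0\le(1+z)^N.\tag{12}$$

**Proof of Theorem 1.** Only paths with $i$ and $j$ in one cluster contribute to $\langle s_is_j\rangle$. Summing (11), with $V=1$, over the intervals containing both atoms gives $\sum_{u,v\ge0}z^{|i-j|+u+v}$. This is (1).

For (2), clusters larger than $\{j,j+1\}$ contribute $O(\varepsilon^2)$. The two-atom cluster has $s_js_{j+1}=-1$. Skorokhod's formula shows that it almost surely has no contact at time zero, so $\Theta=e^{-\ell^2/4\beta}$. Its weight relative to two single atoms lies between the two values

$$\frac{\beta P}4\int_0^\infty e^{-\ell/a-\ell^2/4\beta\pm\beta P\ell}\,d\ell .$$

By (11), both atoms are single with probability $1-O(\varepsilon)$. This proves (2).

Finally, fix $N,P,T$ and $d=j-i>0$, and let $a\to0$. Up to $O(z^{d+1})$, only the term of (10) whose sole nontrivial cluster is $\{i,\dots,j\}$ contributes. Put $\ell=au$. The contacts of each bond $m$ then concentrate at the maximizer of $b_m-b_{m+1}$.

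These maximizers are almost surely unique, interior and distinct. For nonadjacent bonds, distinctness follows from independence. For adjacent bonds, a common maximizer would be a cone point of angle $\pi/3$ of a planar Brownian path, and there are none with angle below $\pi$ [20].

For small $a$ the word is therefore simple, $s_is_j=(-1)^d$, and $\Theta\to1$. Dominated convergence gives $\langle s_is_j\rangle\sim(-\varepsilon/4)^d\sim(-z)^d$. ∎

**Mean length.** From now on $2E_s\le T\le E_c$. This implies $z\le\varepsilon/2\le1/4$, $a\le1/\kappa$ and $\beta^{3/2}P\ge1$.

Since $\Lambda\ge0$ and $2(1+z)<\sqrt{2\pi}$, equations (10) and (12) give $\Xi(P/2)\le2^{N+1}/\beta P$. For $L\ge N/\kappa$, the impenetrable ground-state energy is at most $\pi^2NE_c/2$. Hence $\Xi(P)\ge2^Ne^{-6N\beta E_c}/\beta P$. Jensen's inequality, applied to $\langle e^{\beta PL/2}\rangle=\Xi(P/2)/\Xi(P)$, yields

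$$\langle L\rangle\le14N/\kappa.\tag{13}$$

The same bound holds for $\langle L\rangle_0$.

**Displacements in the impenetrable gas.** Let $\tau=\beta/M$ with an integer $M\ge2$. Define

$$\varphi_j=\max_{0\le t\le\tau}[b_j(t)-b_{j+1}(t)],\qquad U(b)=\sum_{j=1}^Nb_j(\tau)^2+\sum_{j=1}^{N-1}\varphi_j^2 .$$

We show that

$$\limsup_{N\to\infty}\langle U\rangle_0/N\le C\kappa^{-2}\ln(e+E_c\tau).\tag{14}$$

In the impenetrable gas, $b_j(\tau)=x_j(\tau)-x_j(0)$ and $0\le\varphi_j\le r_j(0)$. The joint law of $L$ and the paths is log-concave, and by Prékopa's theorem so are its marginals [21]. Time reflection makes $b_j(\tau)$ symmetric. Both $|b_j(\tau)|$ and $r_j(0)$ are therefore nonnegative log-concave variables. Such variables obey $\langle Y^2\rangle\le2\langle Y\rangle^2$ [22].

Under $\mu_0$, the bridges form a chain with transfer kernel $e^{-\beta P\max(b-b')}\in(0,1]$. This kernel is Hilbert–Schmidt and strictly positive, so Jentzsch's theorem gives a simple, strictly dominant eigenvalue. The two means $\langle|b_j(\tau)|\rangle_0$ and $\langle r_j(0)\rangle_0$ are thus bounded in $j$ and $N$, and converge as $j,N-j\to\infty$. It suffices to bound their averages over $j$. For $r_j(0)$ this is (13).

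Let $Q(x)$ be the change, between times $0$ and $\tau$, in the number of atoms to the left of $x$. Because the order is preserved, $\sum_j|b_j(\tau)|=\int_0^L|Q|\,dx$.

For each diagonal observable $A$ used here, the spectral decomposition in a real eigenbasis gives

$$\langle|A(\tau)-A(0)|^2\rangle=2\sum_{E_m>E_n}(p_n-p_m)|A_{mn}|^2K(E_m-E_n),\tag{15}$$

$$K(\omega)=\frac{(1-e^{-\tau\omega})(1-e^{-(\beta-\tau)\omega})}{1-e^{-\beta\omega}}.$$

Since $\tau\le\beta/2$, we have $\tanh(\tau\omega/2)\le K(\omega)\le\min(1,\tau\omega)$.

At fixed $L$, the positions are those of spinless free fermions. Their sine modes $\phi_m$ have decreasing mean occupations $f_m$. The transition $m\to m+d$ has energy $\pi^2d(2m+d)/2L^2$, and

$$\int_0^L\Big(\int_0^x\phi_m\phi_{m+d}\Big)^2dx\le\frac L{\pi^2d^2}.$$

Summation by parts gives

$$\sum_m(f_m-f_{m+d})\le\min(d,N),\qquad\sum_m(f_m-f_{m+d})(2m+d)\le3dN.$$

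Inserting these bounds in (15), we obtain

$$\int_0^L\langle Q^2\rangle_{0,L}\,dx\le\frac{2L}{\pi^2}\sum_{d\ge1}\min\Big(\frac1d,\frac N{d^2},\frac{15\tau N}{L^2}\Big)\le CL\ln\Big(e+\frac{N\sqrt\tau}L\Big).$$

The last expression is concave and increasing in $L$. The Cauchy–Schwarz and Jensen inequalities, together with (13), give

$$\frac1N\sum_j\langle|b_j(\tau)|\rangle_0\le\frac C\kappa\sqrt{\ln(e+E_c\tau)}.$$

This proves (14).

**Displacements at finite repulsion.** We use Talagrand's inequality in the following form [23]. Suppose that $\mu_0$ has a log-concave density relative to a standard Gaussian on $\mathbb R^d$. Then any law $\mu$ can be coupled to $\mu_0$ with mean squared distance at most $2\int\ln(d\mu/d\mu_0)\,d\mu$.

Convexity of $\Lambda$ and Prékopa's theorem verify the hypothesis for the marginals of $b$ on any finite time grid. The squared norm is $\sum_j\int\dot b_j^2\,dt$ for the linear interpolation. By (12), the mean squared distance is at most $2Nz$.

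Let $\Phi(b)^2$ be the sum of $U$ over the $M$ consecutive time windows of length $\tau$, with increments measured from the start of each window. By Cauchy–Schwarz, $\Phi$ has Lipschitz constant at most $\sqrt{5\tau}$. Refining the grid, we get

$$\langle\Phi^2\rangle^{1/2}\le\langle\Phi^2\rangle_0^{1/2}+\sqrt{10\tau Nz}.$$

The path measure is invariant under rotations of the time circle, and $db=dx-R\,(d\ell(t)-\ell\,dt/\beta)$. Hence $\langle\Phi^2\rangle=M\langle U\rangle$ in both gases. Since $z/\beta\le E_s/2$,

$$\langle U\rangle\le2\langle U\rangle_0+10NE_s\tau^2.\tag{16}$$

**The antisymmetric spectrum.** Write $A_\alpha(\tau)-A_\alpha(0)=\sum_IY_I$ as a sum over clusters. Cross terms vanish in the mean square, because the spins of each cluster can be reversed independently. The total spin of a cluster is conserved, so summation by parts gives

$$Y_I=\sum_{j\in I}s_j(\tau)\big[e^{iqx_j(\tau)}-e^{iqx_j(0)}\big]+\sum_{j,j+1\in I}m_j\big[e^{iqx_j(0)}-e^{iqx_{j+1}(0)}\big].$$

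Here $m_j=\sum_{i\in I,\,i\le j}[s_i(\tau)-s_i(0)]$. It satisfies $|m_j|\le k=|I|$, and it vanishes unless bond $j$ closes during $[0,\tau]$.

If the bond does close then, the Lemma gives $r_j(0)\le\varphi_j+\ell_j+\frac12(\ell_{j-1}+\ell_{j+1})$. In all cases it gives $|x_j(\tau)-x_j(0)|\le|b_j(\tau)|+\frac12(\ell_{j-1}+\ell_j)$. With $\varphi_N=0$, these imply

$$|Y_I|^2\le Cq^2k^3\sum_{j\in I}\big[b_j(\tau)^2+\varphi_j^2+\ell_j^2\big].$$

At most $k$ intervals of size $k$ contain a given atom, and $\sum_kk^4z^{k-1}\le C$. Equation (11) therefore yields

$$\langle|A_\alpha(\tau)-A_\alpha(0)|^2\rangle\le Cq^2\big(\langle U\rangle+Na^2\big).\tag{17}$$

For $\Omega\ge2T$, choose $M=\lceil\beta\Omega\rceil$, so that $1/(2\Omega)\le\tau\le1/\Omega$. For $\omega\le\Omega$ we then have $K(\omega)\ge\tau\omega\tanh\frac12$. By (15),

$$F_\alpha(\Omega)\le\frac{\langle|A_\alpha(\tau)-A_\alpha(0)|^2\rangle}{Nq^2\,\tau\tanh\frac12}.$$

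Combining this with (14), (16), (17) and $a\le1/\kappa$ proves (3).

**The symmetric spectrum.** We adapt the third-moment sum rule [24] to contact forces and hard walls. At fixed $L$, let $n(x)$ be the number density, $\mathcal T(x)$ twice the kinetic-energy density in gradient form, and $\mathcal V(x)\ge0$ the interaction-energy density. Transporting the Gibbs state unitarily by a diffeomorphism with derivative $J(x)$ changes its energy to

$$\int\Big[\frac{\mathcal T}{2J^2}-\frac{J'n'}{4J^3}+\frac{J'^2n}{8J^4}+\frac{\mathcal V}J\Big]dx .$$

For the map $x\mapsto x+tu(x)$, the first derivative in $t$ is $-\int u'\,(\mathcal T-n''/4+\mathcal V)$. It vanishes for smooth $u$ compactly supported in $(0,L)$, since no unitary lowers the energy of a Gibbs state. The stress $\mathcal T-n''/4+\mathcal V$ is thus a constant $P_L$.

Taking $u$ to be a smooth step identifies $P_L=T\,\partial_L\ln\mathrm{Tr}\,e^{-\beta H}$. Integration by parts in $L$ then gives $\langle P_L\rangle=P$ and $\langle LP_L\rangle=P\langle L\rangle-T$. A dilation gives $LP_L=\int(\mathcal T+\mathcal V)\ge0$.

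Let $\mathcal E(t)$ be the energy along the flow of a real, compactly supported $u$, and let $\mathcal U_t$ be the corresponding unitary group. At second order the flow differs from $x+tu$ by $t^2uu'/2$, whose first variation vanishes. Therefore

$$\mathcal E''(0)=\int\big[(3P_L-\mathcal V)\,u'^2+\tfrac14n\,u''^2\big]dx .$$

On the other hand,

$$\mathcal E(t)+\mathcal E(-t)-2\mathcal E(0)=\sum_{m,n}(p_n-p_m)(E_m-E_n)\,|(\mathcal U_t)_{mn}|^2,$$

and every term is nonnegative. The generator of $\mathcal U_t$ is $i[H,B]$, where $B=\sum_jf(x_j)$ and $f'=u$. Fatou's lemma gives

$$2\sum_{E_m>E_n}(p_n-p_m)(E_m-E_n)^3|B_{mn}|^2\le\int\big[3P_L|u'|^2+\tfrac14n|u''|^2\big]dx.\tag{18}$$

Adding real and imaginary parts extends (18) to complex $u$.

Take $u=iqe^{iqx}\theta(x)\theta(L-x)$, where $\theta$ is a fixed smooth step that vanishes near $0$ and equals $1$ beyond a fixed distance. Let $N_w$ count the atoms within that distance of a wall. The Lieb–Thirring inequality $\int n^3\le C\int\mathcal T$ [25], with (13), gives $\langle N_w\rangle=O(N^{1/3})$.

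After averaging over $L$ and dividing by $Nq^2$, the right side of (18) is at most $3Pq^2\langle L\rangle/N+q^4/4+o(1)$. By Markov's inequality, the normalized oscillator strength of $B$ above $\Omega$ is at most this quantity divided by $\Omega^2$.

By the f-sum rule, the entire normalized strength of $A_\sigma-B$ is at most $\langle N_w\rangle/N\to0$. The square root of the strength in any frequency range is a seminorm of the probe. The bound therefore passes from $B$ to $A_\sigma$. This proves (4) and completes the proof of Theorem 2. ∎

## Data availability

This work is analytical. No experimental or numerical data were generated.

## References

1. R. Senaratne et al., *Science* **376**, 1305 (2022).
2. V. V. Cheianov and M. B. Zvonarev, *Phys. Rev. Lett.* **92**, 176401 (2004).
3. G. A. Fiete and L. Balents, *Phys. Rev. Lett.* **93**, 226401 (2004).
4. G. A. Fiete, *Rev. Mod. Phys.* **79**, 801 (2007).
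5. D. Cavazos-Cavazos, R. Senaratne, A. Kafle and R. G. Hulet, Thermal disruption of a Luttinger liquid, arXiv:2210.06306.
6. A. G. Izergin and A. G. Pronko, *Nucl. Phys. B* **520**, 594 (1998).
7. O. Gamayun, A. Hutsalyuk, B. Pozsgay and M. B. Zvonarev, arXiv:2301.13840.
8. K. A. Matveev, *Phys. Rev. B* **70**, 245319 (2004).
9. A. E. Feiguin and G. A. Fiete, arXiv:0910.3957.
10. J. Y. Lee, X.-W. Guan, K. Sakai and M. T. Batchelor, arXiv:1104.2352.
11. O. I. Pâţu and A. Klümper, arXiv:1512.07485.
12. X. Yin et al., arXiv:2610.11137.
13. M. Aizenman and E. H. Lieb, *Phys. Rev. Lett.* **65**, 1470 (1990).
14. J. Agerskov et al., Ground state energy of dilute Fermi gases in 1D, preprint (2025).
15. M. Aizenman and B. Nachtergaele, *Commun. Math. Phys.* **164**, 17 (1994).
16. J. Bertoin and J. Pitman, *Bull. Sci. Math.* **118**, 147 (1994).
17. J. M. Harrison and M. I. Reiman, *Ann. Probab.* **9**, 302 (1981).
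18. S. Andres, *Ann. Inst. H. Poincaré Probab. Stat.* **45**, 104 (2009).
19. H. Takahashi, *Proc. Phys.-Math. Soc. Japan* **24**, 60 (1942).
20. P. Mörters and Y. Peres, *Brownian Motion* (Cambridge University Press, 2010), Sec. 10.4.
21. A. Prékopa, *Acta Sci. Math. (Szeged)* **34**, 335 (1973).
22. S. Karlin, F. Proschan and R. E. Barlow, *Pacific J. Math.* **11**, 1023 (1961).
23. M. Talagrand, *Geom. Funct. Anal.* **6**, 587 (1996); F. Otto and C. Villani, *J. Funct. Anal.* **173**, 361 (2000).
24. R. D. Puff, *Phys. Rev.* **137**, A406 (1965).
25. E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
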